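\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{claim}{Claim}
\def\C{\mathbb{C}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\ft{\mathfrak{t}}
\def\fk{\mathfrak{k}}
\def\fm{\mathfrak{m}}
\def\cO{\mathcal{O}}
\def\cB{\mathcal{B}}
\def\Ad{\mathrm{Ad}}
\def\SL{\mathrm{SL}}
\def\Sp{\mathrm{Sp}}
\def\gr{\mathrm{gr}\,}
\def\hkq{/\!/\!/}

\begin{document}

\title{On the fusion of codimension-two defects\\ of 6d $\mathcal N=(2,0)$ theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Higgs branch of class $S$ on a sphere with one full puncture and any collection of regular untwisted punctures, for every simple group $G$. We prove that, as a holomorphic symplectic variety, it is obtained from a single puncture $\rho$ and a symplectic cone by gauging a common symmetry $H$. This is the Higgs branch form of the operator product expansion conjectured by Gaiotto, Moore and Tachikawa. Both $\rho$ and $H$ are determined by closed formulas in the weighted Dynkin diagrams of the punctures. We deduce an exact criterion for the spontaneous breaking of $G$, the general form of its \.In\"on\"u--Wigner contraction, and an associative product on nilpotent orbits.
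\end{abstract}

\tableofcontents

\section{Introduction}

When several punctures of a theory of class $S$ \cite{Gaiotto} approach each other, a sphere bubbles off the Riemann surface and a weakly coupled vector multiplet appears on the neck. Its gauge group is often smaller than the group $G$ of the 6d theory, as in the duality of Argyres and Seiberg \cite{AS}. The puncture left on the rest of the surface is often not full.

Gaiotto, Moore and Tachikawa \cite{GMT} proposed an explanation. At finite area the sphere always has the symmetry $G$, but every vacuum may break it. The broken generators are then contracted in the limit of zero area. They conjectured an operator product expansion (OPE)
\begin{equation}\label{ope}
D(\rho_1)\,D(\rho_2)\sim D(\rho)\times_H \mathcal T ,
\end{equation}
in which two defects are replaced by one, coupled to a 4d theory $\mathcal T$ through a gauge group $H$. Their evidence consisted of two families of examples for $\mathrm{SU}(N)$.

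The pairs $(\rho,H)$ have since been studied in several ways. They are tabulated case by case in the tinkertoy program \cite{CD,E6,E8}, and were obtained from nodal Hitchin systems in types $A$ and $D$ \cite{BDD,BDDP}. Gaiotto and Razamat \cite{GR} detected bad spheres through the divergence of the index. Comi et al.\ \cite{Comi} computed partition functions of the 3d mirrors in type $A$. They conjectured that a bad sphere with a full puncture is always \emph{broken}, with a single distinguished vacuum up to symmetry, and left the other types open. On the Higgs branch itself, Fazzi and Krawczyk \cite{FK} established the description proposed in \cite{GMT} for two simple punctures, using bow varieties.

Here we prove the Higgs branch version of \eqref{ope} in general. Let $G$ be a simple, simply connected complex group of rank $r$, with Cartan subalgebra $\ft$ and simple roots $\Pi$. A puncture $\rho_i$ is an $\mathfrak{sl}_2$-triple $(e_i,h_i,f_i)$ with $h_i\in\ft$ dominant. Its Slodowy slice is $S_i=e_i+\g^{f_i}$. The index $0$ denotes the principal triple, which corresponds to no puncture. For $n\ge1$ punctures put
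\begin{equation}
\xi=h_1+\dots+h_n-(n-1)h_0 ,
\end{equation}
and let $\xi^+$ be the point of the dominant chamber nearest to $\xi$. Equivalently, $\xi^+$ is dominant and
\begin{equation}\label{proj}
\xi^+=\xi+\sum_{\alpha\in I}c_\alpha\alpha^\vee,\qquad c_\alpha>0,\qquad \alpha(\xi^+)=0\quad(\alpha\in I)
\end{equation}
for a subset $I\subset\Pi$. Let $L$ and $L_i$ be the centralizers of $\xi^+$ and $h_i$ in $G$. Write $\Delta_L^+$ and $\Delta_i^+$ for their positive roots, and $\Delta_I^+$ for the positive roots spanned by $I$. The irreducible representations of $G$, $L$, $L_i$ with highest weight $\lambda$ are $V_\lambda$, $V_\lambda^L$, $V_\lambda^{L_i}$.

Let $M$ be the Higgs branch of the sphere with punctures $\rho_1,\dots,\rho_n$ and one more full puncture, on which $G$ acts. Its definition is recalled in Sec.~\ref{def}. By a \emph{symplectic cone} we mean a positively graded affine variety with symplectic singularities whose form has degree $2$.

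\begin{theorem}
\begin{enumerate}
\item[(a)] The vector $\xi^+$ is the neutral element of an $\mathfrak{sl}_2$-triple $\rho$.
\item[(b)] There are a connected semisimple subgroup $H\subset G$ commuting with $\rho$, and a symplectic cone $Y$ with a Hamiltonian action of $H$, such that
\begin{equation}\label{main}
M\cong (G\times S_\rho\times Y)\hkq H .
\end{equation}
The isomorphism preserves the symplectic form, the $G$-action, the moment map and the grading.
\item[(c)] For every dominant weight $\lambda$,
\begin{equation}\label{datum}
\dim (V_\lambda^L)^H=\begin{cases}\prod_{i=1}^n\dim V_\lambda^{L_i}&\text{if }\lambda(\alpha^\vee)=0\text{ for all }\alpha\in I,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
This determines $H$ up to isomorphism. Moreover
\begin{align}
\dim H&=|I|+|\Delta_I^+|+|\Delta_L^+|-\sum_{i=1}^n|\Delta_i^+\setminus\Delta_I^+|,\label{dimH}\\
\dim Y&=\sum_{i=1}^n\dim S_i-(n-1)r-\dim S_\rho+2\dim H.\label{dimY}
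\end{align}
\end{enumerate}
\end{theorem}

The cone $Y$ plays the role of the Higgs branch of $\mathcal T$. We work with holomorphic symplectic varieties throughout, and do not construct hyperk\"ahler metrics. The 6d theory requires $G$ to be simply laced, but the proof does not.

Spaces of the form \eqref{main} describe the boundary conditions of Gaiotto and Witten \cite{GW}. For smooth varieties, structure theorems of this shape are due to Losev \cite{Losev} and to Ben-Zvi, Sakellaridis and Venkatesh \cite{BZSV}. The latter assume that the grading is compatible with an $\mathfrak{sl}_2$-triple. Our $M$ is singular in general, and we have to derive that compatibility. The two main outside inputs are Hausel's big algebras \cite{Hausel,FFR} and the recent proof of Kaledin's conjecture \cite{XZ}. The latter was applied to the local physics of bad theories in \cite{FK}.

The plan is as follows. Sec.~\ref{warm} illustrates the formulas in two cases. In Sec.~\ref{ring} we find the operators of lowest degree on $M$ and bound its singularities. In Sec.~\ref{vac} we analyze the most symmetric vacuum and prove the theorem. Sec.~\ref{4d} treats symmetry breaking and further examples, and Sec.~\ref{fusion} returns to the OPE.

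\section{Two warm-up cases}\label{warm}

\subsection{One puncture}

For $n=1$ the Higgs branch is the Nahm moduli space $G\times S_1$, called $I_{\rho_1}$ in \cite{GMT}. Here $\xi=h_1$ is already dominant and $I$ is empty. The theorem gives $\rho=\rho_1$, with $H$ trivial and $Y$ a point.

The grading comes from the action
\begin{equation}\label{kazhdan}
t\cdot(g,X)=(g\,t^{h_1},\ t^2\Ad(t^{-h_1})X).
\end{equation}
The operators in the representation $V_\lambda$ therefore have degree at least $-\lambda(h_1)$, and this bound is attained. So the puncture can be read off from the lowest degrees in the chiral ring. This is how we will find $\rho$ in general.

\subsection{Two simple punctures}\label{fss}

Take $G=\SL_N$ with $N\ge3$, and $\rho_1=\rho_2=[N-1,1]$. We describe $h\in\ft$ by its labels $\alpha(h)$, $\alpha\in\Pi$. All labels of $h_0$ are $2$.

For even $N$, the simple puncture has middle label $0$, so $\xi=(\dots,2,-2,2,\dots)$. Adding the middle coroot gives $\xi^+=(\dots,2,1,0,1,2,\dots)$, and $I$ is the middle node. For odd $N$, the simple puncture has two middle labels $1$. Then $\xi=(\dots,2,0,0,2,\dots)$ is dominant and $I$ is empty.

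In both cases $\rho=[N-2,1,1]$, $\dim H=3$ and $\dim Y=4$. This is the $\mathrm{SU}(2)$ gauge group with one flavor of \cite{AS,GMT,FK}.

\section{The chiral ring of the sphere}\label{ring}

\subsection{As a quotient by the regular centralizer}\label{def}

We identify $\g$ with $\g^*$ by the Killing form $(\ ,\ )$. The Kostant slice $K=S_0$ is isomorphic to $\g/\!/G$. We use the following standard facts \cite{Slodowy}. The action map $G\times S_i\to\g$ is smooth. The map $S_i\to K$ is flat, and it is smooth at regular elements. The non-regular elements lie over the discriminant, and have codimension at least $2$ in each fibre.

It follows that
\[
Z=S_1\times_K\dots\times_K S_n
\]
is a complete intersection. The open set $Z^\circ$ where all the components $x_i\in S_i$ are regular has complement of codimension at least $3$. Since $Z$ is smooth where at most one $x_i$ is non-regular, its singular locus has codimension at least $5$. In particular $Z$ is normal. It is positively graded by $x_i\mapsto t^2\Ad(t^{-h_i})x_i$.

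Let $J\to K$ be the commutative group scheme whose fibre $J_s$ is the centralizer of $s$ in $G$. Put
\[
P=\{(g_1,\dots,g_n,s)\in G^n\times K:\ x_i=\Ad_{g_i}s\in S_i\ \text{for all }i\}.
\]
This is a $J^n$-torsor over $Z^\circ$. Define
\begin{equation}
M^\circ=(G\times P)/J^n,\qquad (g,g_i,s)\sim(g\,j_1\cdots j_n,\ g_ij_i,\ s).
\end{equation}
It is a principal $G$-bundle over $Z^\circ$, with symplectic form and moment map
\begin{equation}
\omega=d\Bigl[(s,g^{-1}dg)-\sum_i(s,g_i^{-1}dg_i)\Bigr],\qquad \mu=\Ad_gs .
\end{equation}
Both have degree $2$ under the scaling action
\begin{equation}\label{scale}
t\cdot(g,g_i,s)=(g\,t^{h_0},\ t^{-h_i}g_it^{h_0},\ t^2\Ad(t^{-h_0})s).
\end{equation}
The chiral ring is $A=\C[M^\circ]$, and the Higgs branch is $M=\mathrm{Spec}\,A$. Note that $A^G=\C[Z]$.

For full punctures this is the Ginzburg--Kazhdan construction of the Moore--Tachikawa varieties \cite{MT}; see \cite{BFN,Bielawski}. For general punctures we show in Sec.~\ref{sing} that $M$ is the Slodowy slice in that variety, which is the usual rule for closing punctures.

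\subsection{Charge conjugation}\label{conj}

Let $Q_i\subset G$ be the centralizer of the $i$-th triple, with Lie algebra $\mathfrak q_i$. It acts on $M^\circ$ by left multiplication on $g_i$.

There is an automorphism $\sigma_i$ of $G$, in the outer class of the Chevalley involution, which sends $(e_i,h_i,f_i)$ to $(-e_i,h_i,-f_i)$ and acts as $-1$ on a Cartan subalgebra $\mathfrak c$ of $\mathfrak q_i$. To find it, take the Chevalley involution for a Cartan subalgebra of $\g$ containing $\mathfrak c$ and $h_i$. It maps the triple to another triple in the centralizer of $\mathfrak c$, with neutral element $-h_i$. By Mal'cev's theorem this triple is conjugate to $(-e_i,h_i,-f_i)$ within that centralizer.

The automorphism $\sigma_0$ is an involution and acts on $\ft$ as $-w_0$. The map $-\sigma_0$ preserves $K$ and is trivial on $\g/\!/G$, so it fixes $K$ pointwise. If $s\in K$ is semisimple, $\sigma_0$ acts on its centralizer as $-w$ for a Weyl group element $w$ fixing $s$, so $w=1$. By continuity, $\sigma_0$ acts on all of $J$ by inversion.

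Write $\sigma_i=\Ad(a_i)\sigma_0$. The map
\[
(g,g_i,s)\mapsto(\sigma_0(g),\ a_i\sigma_0(g_i),\ s)
\]
descends to $M^\circ$. It commutes with scaling, reverses $\omega$, and sends $x_i$ to $-\sigma_i(x_i)$. Its square lies in $\prod Q_i$. Composing it with the scaling by $\sqrt{-1}$ gives a symplectic automorphism $\mathsf C$. Together with $G$ and the $Q_i$, it generates a reductive group $\widehat G$ in which $G$ is normal.

The functions of degree $2$ on $Z$ are spanned by $(x_i,\zeta)$ with $\zeta\in\mathfrak q_i$. The $Q_i$-invariant ones have $\zeta$ central, and $\mathsf C$ changes their sign. Hence
\begin{equation}\label{noinv}
A\ \text{has no nonzero $\widehat G$-invariant of degree }2.
\end{equation}
Physically, no flavor symmetry can mix with the R-symmetry.

\subsection{The flag cover}

Let $T\subset B$ be the standard maximal torus and Borel subgroup. By a theorem of Kostant, for each $\tau\in\ft$ there is a unique lower unipotent $u(\tau)$ such that
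\[
s(\tau)=\Ad_{u(\tau)}(e_0+\tau)\in K .
\]
The map $\tau\mapsto s(\tau)$ is the quotient by the Weyl group $W$, and $u(t^2\tau)=t^{-h_0}u(\tau)t^{h_0}$. Conjugation by $u(\tau)^{-1}$ carries $J_{s(\tau)}$ into $B$. This gives a homomorphism $\kappa:J_{s(\tau)}\to T$, which is an isomorphism for regular $\tau$.

Let $\tilde S_i$ be the variety of pairs $(x_i,\tilde g_iB)$ with $x_i\in S_i\cap\Ad_{\tilde g_i}\mathrm{Lie}\,B$. It is smooth over $\ft$. Hence $\tilde Z=\tilde S_1\times_\ft\dots\times_\ft\tilde S_n$ is smooth. It is also connected, since scaling contracts it to a product of Springer fibres. Non-regular points of $\tilde S_i$ lie over the walls in $\ft$, and have codimension at least $1$ in each fibre. So $Z^\circ\times_K\ft$ is an open subset of $\tilde Z$ with complement of codimension at least $2$. Over it we use the frames $\tilde g_i=g_iu(\tau)$.

Let $\cO(\nu)$ be the line bundle on $\tilde Z$ whose sections are multiplied by $\nu(b)$ when any one frame is multiplied on the right by $b\in B$. By Hartogs' theorem, a function on $P\times_K\ft$ which is multiplied by $\nu(\kappa(j_1\cdots j_n))$ under $J^n$ is a global section of $\cO(\nu)$. We grade sections by the action $\tilde g_i\mapsto t^{-h_i}\tilde g_i$, together with the scaling of the $x_i$.

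For dominant $\nu$, let $\ell\in V_\nu$ be a highest weight vector. Then $\cO(\nu)$ is generated by the sections
\begin{equation}\label{sections}
\prod_i\ell(\tilde g_i^{-1}v_i),\qquad v_i\in V_\nu^* .
\end{equation}
Let $\mathcal F\subset\tilde Z$ be the set of points with $x_i=e_i$ and $\tilde g_i\in L_i$. It is the product of the flag varieties of the $L_i$, and lies over $\tau=0$.

\begin{claim}\label{c1}
For dominant $\nu$, every nonzero homogeneous section of $\cO(\nu)$ has degree at least $-\sum_i\nu(h_i)$. The sections of that degree are determined by their restrictions to $\mathcal F$. They form a space of dimension $\prod_i\dim V_\nu^{L_i}$, spanned by sections \eqref{sections}.
\end{claim}

\begin{proof}
On a dense open subset of $\tilde Z$ we can choose $\tilde g_i=n_il_i$, where $l_i\in L_i$ and $\log n_i$ has negative $h_i$-weights. We have
\[
t^{-h_i}\tilde g_i=(t^{-h_i}n_it^{h_i})\,l_i\,t^{-h_i},
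\]
and the first factor tends to $1$ as $t\to0$. So for a section $F$ of degree $d$, the quantity $t^{d+\sum\nu(h_i)}F$ converges as $t\to0$ to a value of $F$ on $\mathcal F$. This proves the first two statements. By the Borel--Weil theorem, the sections on $\mathcal F$ form $\bigotimes_i(V_\nu^{L_i})^*$. All of them are obtained from \eqref{sections} by taking $v_i$ in the lowest eigenspace of $h_i$.
\end{proof}

\subsection{Operators from the big algebra}

Put $V=V_\lambda^*$, with lowest weight vector $v_-$ normalized by $\ell(v_-)=1$. The operators in the representation $V_\lambda$ form the space $A[\lambda]$ of equivariant maps $M^\circ\to V$. Such a map is $g\varphi$, where $\varphi:P\to V$ is multiplied by $(j_1\cdots j_n)^{-1}$ under $J^n$.

We use the following result \cite[Theorem 2.1]{Hausel}, which rests on \cite{FFR}. There is a commutative graded subalgebra $\cB\subset(\C[\g]\otimes\mathrm{End}\,V)^G$, containing $\C[\g]^G$, whose values $\cB_s$ act cyclically on $V$ for every $s\in K$.

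Elements of $\cB$ of positive degree raise $h_0$-weights when evaluated at $e_0$. So $v_-$ is a cyclic vector at $e_0$, and by scaling it is cyclic at every $s\in K$. Thus $\beta\mapsto\beta(s)v_-$ is an isomorphism $\cB\to\C[K]\otimes V$. It gives $V$ a commutative product $*_s$ with unit $v_-$, depending polynomially on $s$. Since $J_s$ commutes with $\cB_s$, we have $(jv)*_sv'=j(v*_sv')$. Therefore
\begin{equation}\label{ops}
\varphi=(g_1^{-1}v_1)*_s\dots*_s(g_n^{-1}v_n)
\end{equation}
defines an element of $A[\lambda]$ for any $v_i\in V$.

The covector $\ell_\tau=\ell\circ u(\tau)^{-1}$ is multiplicative for $*_{s(\tau)}$. Indeed, for regular $\tau$ it spans a weight space of $J_{s(\tau)}$, so it is an eigenvector of $\cB_{s(\tau)}$, and $\ell_\tau(v_-)=1$. Hence for the operator \eqref{ops},
\begin{equation}\label{symbol}
\ell_\tau(\varphi)=\prod_i\ell(\tilde g_i^{-1}v_i).
\end{equation}

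\subsection{The operators of lowest degree}

\begin{claim}\label{c2}
The space $A[\lambda]$ vanishes in degrees below $-\lambda(\xi^+)$. Its dimension in degree $-\lambda(\xi^+)$ is the right hand side of \eqref{datum}.
\end{claim}

\begin{proof}
Let $g\varphi\ne0$ have degree $d$, and put $\psi=u(\tau)^{-1}\varphi$ on $P\times_K\ft$. For regular $\tau$, decompose $\psi$ into eigenvectors of the centralizer of $e_0+\tau$, which we identify with $T$. Let $\Lambda$ be the set of weights $\nu$ such that the component of weight $-\nu$ is not identically zero. It consists of weights of $V_\lambda$, and is $W$-stable because $\varphi$ depends on $\tau$ only through $s(\tau)$. Choose $\nu\in\Lambda$ with $\nu(h_0)$ maximal. Then $\nu$ is dominant.

The eigenspace of weight $-\nu'$ is the image of the $T$-weight space $V(-\nu')$ under an upper unipotent element. So the $T$-weight component $\psi_{-\nu}$ is nonzero, and all components of smaller $h_0$-weight vanish. As $J$ acts on $\psi$ through $B$, it follows that $\psi_{-\nu}$ is a section of $\cO(\nu)\otimes V(-\nu)$.

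Under \eqref{scale}, $\psi_{-\nu}$ is multiplied by $t^{d+\nu(h_0)}$ and $\tilde g_i$ becomes $t^{-h_i}\tilde g_it^{h_0}$. So the section has degree $d-(n-1)\nu(h_0)$. Claim~\ref{c1} and \eqref{proj} give
\begin{equation}\label{chain}
d\ \ge\ -\nu(\xi)\ \ge\ -\nu(\xi^+)\ \ge\ -\lambda(\xi^+).
\end{equation}

Suppose that equality holds throughout. We show that $\nu=\lambda$. Fix $\alpha\in\Pi$ and put $m=\nu(\alpha^\vee)$. By maximality and $W$-symmetry, $\nu-k\alpha\in\Lambda$ requires $0\le k\le m$.

Where no root other than $\pm\alpha$ vanishes on $\tau$, an upper unipotent element depending regularly on $\tau$ conjugates $e_0+\tau$ to $e_\alpha+\tau$. Apply it to $\psi$ and project to $\bigoplus_kV(-\nu+k\alpha)$. The result has lowest component $\psi_{-\nu}$, and it is killed by
\[
\prod_{k=0}^m\bigl(e_\alpha+\tau+(\nu-k\alpha)(\tau)\bigr).
\]
On the wall $\alpha(\tau)=0$ this says $e_\alpha^{m+1}\psi_{-\nu}=0$. Since $\psi_{-\nu}$ has $\alpha^\vee$-weight $-m$, we get $f_\alpha\psi_{-\nu}=0$ over the wall, and in particular on $\mathcal F$. This section has the lowest degree, so it vanishes everywhere by Claim~\ref{c1}. As $\alpha$ was arbitrary, $-\nu$ is the lowest weight of $V$.

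Equality in \eqref{chain} therefore forces $\lambda(\alpha^\vee)=0$ for $\alpha\in I$. In that case $\varphi\mapsto\ell_\tau(\varphi)$ embeds the degree $-\lambda(\xi^+)$ part of $A[\lambda]$ into the lowest degree sections of $\cO(\lambda)$. By \eqref{symbol}, homogeneous components of the operators \eqref{ops} give all of these sections.
\end{proof}

\subsection{The singularities}\label{sing}

We need one more preliminary. The filtration used in its proof is modeled on the filtration by monopole charge in \cite{BFN2}.

\begin{claim}\label{c3}
$M$ is a normal affine variety with symplectic singularities. It contains $M^\circ$ as an open set with complement of codimension at least $2$.
\end{claim}

\begin{proof}
First let all punctures be full. Substituting $g=\sigma_0(g_{n+1})$ puts the $n+1$ punctures on the same footing:
\[
M^\circ=(G^{n+1}\times K)/\{j_1\cdots j_{n+1}=1\}.
\]
In this proof $Z$, $\tilde Z$ and $\cO(\nu)$ are formed from $n+1$ copies of $\g$. The map $M^\circ\to Z^\circ$ is then a $J$-torsor, and $\dim M^\circ=\dim\tilde Z+r$.

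\emph{Leading terms.} Over regular $\tau$, expand $a\in A$ as a finite sum $\sum a_\nu$ of weight vectors for $J\cong T$. Its support $\Lambda$ is $W$-stable. Filter $A$ by the maximum of $\nu(h_0)$ on $\Lambda$. If $\nu$ attains this maximum, we claim that $D_\nu a_\nu$ is regular for all $\tau$, where
\[
D_\nu=\prod_{\alpha>0}\alpha(\tau)^{\nu(\alpha^\vee)}.
\]
Decomposing $a$ under the center of $G$, we may assume that $\Lambda$ lies in one coset of the root lattice. Let $\partial$ be the vector field generated by $s\in\mathrm{Lie}\,J_s$. Then
\[
a_\nu=\prod_{\nu'\in\Lambda\setminus\{\nu\}}\frac{\partial-\nu'(\tau)}{\nu(\tau)-\nu'(\tau)}\ a .
\]
The denominators vanishing on the wall $\alpha=0$ come from $\nu'=\nu-k\alpha$ with $0<k\le\nu(\alpha^\vee)$. This proves the claim. Since $D_\nu D_{\nu'}=D_{\nu+\nu'}$, we obtain an embedding of algebras
\[
\gr A\subset R=\bigoplus_{\nu\text{ dominant}}\Gamma(\tilde Z,\cO(\nu)).
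\]

\emph{Finite generation.} Take $a=v^*(g\varphi)$, with $\varphi$ as in \eqref{ops} and $v^*\in V_\lambda$. Let $v_+\in V$ be a highest weight vector. The eigenline of weight $-\lambda$ for $J_{s(\tau)}$ is spanned by $v_\tau=u(w_0\tau)v_+=\sigma_0(u(\tau))v_+$. So by \eqref{symbol} the leading term of $a$ is
\[
\frac{D_\lambda}{\ell_\tau(v_\tau)}\ v^*\bigl(\sigma_0(\tilde g_{n+1})v_+\bigr)\prod_{i=1}^n\ell(\tilde g_i^{-1}v_i).
\]
As $v^*$ and the $v_i$ vary, the factors after the fraction have no common zero, so the fraction is regular. Its numerator and denominator both have degree $\lambda(h_0)$ in $\tau$, so it is a nonzero constant. Thus $\gr A$ contains $\C[Z]$ and sections generating each $\cO(\lambda)$.

Now $R$ is the ring of functions on the total space $\mathbb L$ of the sum of the $r$ bundles $\cO(-\varpi_\alpha)$, where $\varpi_\alpha$ are the fundamental weights. The map $\tilde Z\to Z$ is projective. So finitely many of the elements just found define a proper map from $\mathbb L$ to an affine space, and $R$ is finite over the algebra they generate. It follows that $\gr A$ and $A$ are finitely generated. The ring $A$ is normal because $M^\circ$ is smooth.

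\emph{Dimension estimate.} Let $Z'\subset Z$ be closed, with preimage $\tilde Z'\subset\tilde Z$. Passing to $\gr A$, then to $R$ and then to $\mathbb L$, we see that the preimage of $Z'$ in $M$ has dimension at most $\dim\tilde Z'+r$. In $\tilde Z$, the locus where $k\ge1$ of the $x_i$ are non-regular has codimension at least $k+1$. So the same holds in $M$. For $k=1$ this bounds the complement of $M^\circ$.

\emph{Smoothness.} For two full punctures $M^\circ=G\times\g^{\rm reg}$, so $M=T^*G$. In general, consider the open set where $x_3,\dots,x_{n+1}$ are regular, and make the smooth base change that chooses $g_3,\dots,g_{n+1}$. Global sections commute with flat base change, so $M$ becomes $T^*G\times G^{n-1}$. By symmetry, $M$ is smooth wherever at most two of the $x_i$ are non-regular. Its singular locus thus has codimension at least $4$.

Finally, for general punctures let $M'$ be the subscheme $\{x_i\in S_i,\ i\le n\}$ of the variety just studied. The action map from $G^n\times M'$ to that variety is smooth. So $M'$ is normal and satisfies the same codimension bounds, which gives $M'=M$. The form $\omega$ extends to a symplectic form on the smooth locus. By Flenner's theorem \cite{Flenner}, a $2$-form on the smooth locus extends to a resolution when the singular locus has codimension at least $4$.
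\end{proof}

\section{The most symmetric vacuum}\label{vac}

\subsection{The closed orbit}

The quotient $M/\!/G=Z$ is positively graded. The fibre over its vertex contains exactly one closed $G$-orbit $O$. It is also the unique closed orbit of $\widehat G\times\C^*$ in $M$. Fix $x\in O$, and let $H\subset G$ and $\Gamma\subset\widehat G\times\C^*$ be its stabilizers. Both are reductive by Matsushima's theorem. We write $t$ for the projection $\Gamma\to\C^*$.

The element $e=\mu(x)$ is conjugate to its nonzero multiples, so it is nilpotent. The group $\Gamma$ acts on $\g$ by automorphisms and rescales $e$. The neutral elements of the triples containing $e$ form an affine space, on which $\Gamma$ has a fixed point. This gives a triple $\rho=(e,h,f)$ with $h$ fixed by $\Gamma$. The group $H$ centralizes this triple. With $\h=\mathrm{Lie}\,H$, put
\[
\fk=\g^e\cap\h^\perp,\qquad \fm=\g^f\cap\h^\perp .
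\]
These two spaces are dual under the Killing form.

We have $d\mu(T_xO)=[\g,e]$, which is complementary to $\g^f$. So $T_xO$ has a $\Gamma$-stable complement in $T_xM$ which $d\mu$ maps into $\g^f$. Take a Luna slice $\Sigma$ tangent to it. The quotient of $M$ by $\widehat G\times\C^*$ is a point, so the slice theorem \cite{Luna} holds globally:
\begin{equation}\label{luna}
M=G\times_H\Sigma .
\end{equation}
Here $\Sigma$ is closed, normal and $\Gamma$-stable, and $\{x\}$ is its only closed $\Gamma$-orbit. In particular $\Sigma$ is connected, hence irreducible.

A function on $\Sigma$ transforming under $\Gamma$ by the character $t^2$ extends to a $\widehat G$-invariant of degree $2$ on $M$. By \eqref{noinv},
\begin{equation}\label{key}
\text{every function on $\Sigma$ with character $t^2$ is zero.}
\end{equation}

\subsection{The Nahm pole}

The Lie algebra of the stabilizer of $x$ in $G\times\C^*$ is an extension of $\C$ by $\h$. Choose a $\Gamma$-invariant splitting. It gives a $\Gamma$-fixed $\gamma\in\g$ whose vector field agrees at $x$ with the generator of scaling. Then $[\gamma,e]=2e$, so $a=\gamma-h$ is a $\Gamma$-fixed element of $\g^e$.

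By \eqref{key}, the Hamiltonian $\mu_a=(\mu,a)$ vanishes on $\Sigma$. Its differential also vanishes on $T_xO$, since $([\g,e],a)=0$. So $d\mu_a=0$ at $x$, and the vector field of $a$ vanishes there. Thus $a\in\h$, and $t\cdot x=t^hx$.

It follows that
\begin{equation}
t\star y=t^{-h}(t\cdot y)
\end{equation}
defines a central one-parameter subgroup of $\Gamma$. It is the candidate for the infrared R-symmetry. We have to show that it contracts $\Sigma$ to $x$.

\subsection{The transverse singularity}\label{trans}

Let $Y\subset\Sigma$ be the subscheme defined by $\mu_a=0$ for $a\in\fk$. It is $\Gamma$-stable and contains $x$. The differentials of its equations in $M$ span the subspace $\mathcal C+d\mu(\fk)$ of $T_x^*M$. Here $\mathcal C\cong T_x^*O$ is the annihilator of $T_x\Sigma$.

The Poisson pairing on $\mathcal C\oplus\fk$ is nondegenerate. To see this, note that $\mathcal C$ contains $d\mu_b$ for all $b\in[\g,f]$, by our choice of $\Sigma$. These are exactly the elements of $\mathcal C$ which vanish on $\fk\cdot x$. Suppose $\eta+d\mu_a$ is in the radical, with $\eta\in\mathcal C$ and $a\in\fk$.
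\begin{itemize}
\item Pairing with $d\mu(\fk)$ shows that $\eta$ vanishes on $\fk\cdot x$. So $\eta=d\mu_b$ with $b\in[\g,f]$.
\item Pairing with $d\mu_{b'}$ gives $(e,[b,b'])=0$ for all $b'\in[\g,f]$. So $b=0$.
\item Pairing with $\mathcal C$ now gives $a\cdot x=0$. So $a=0$.
\end{itemize}

The Hamiltonian vector fields of the equations of $Y$ are therefore transverse to $Y$. As in Weinstein's splitting theorem, their flows identify the analytic germ of $M$ at $x$ with the product of $Y$ and a smooth germ. Near $x$ it follows that $Y$ is normal, that $\omega$ restricts to a symplectic form $\omega_Y$ on its smooth locus, and that $\omega_Y$ extends to a resolution. So $(Y,x)$ is a symplectic singularity.

\subsection{The infrared R-symmetry}

We now use Kaledin's conjecture, proved in \cite{XZ}. It states that the completed local ring of a symplectic singularity is isomorphic, as a Poisson algebra, to the completion at the vertex of a positively graded symplectic variety whose form is homogeneous of positive degree. So the completed local ring $\widehat\cO$ of $(Y,x)$ has a grading vector field $E$ with positive weights. We normalize it by $\mathcal L_E\omega_Y=2\omega_Y$.

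We can arrange that $E$ commutes with $\Gamma$. The automorphisms of $\widehat\cO$ which preserve the bracket up to a scalar form a pro-algebraic group. Those acting trivially on the cotangent space form a pro-unipotent subgroup. By the Levi decomposition \cite{HM}, there is a finite-dimensional reductive subgroup $\mathcal R$ into which every reductive subgroup can be conjugated.

Choose $\mathcal R$ to contain the image of $\Gamma$, and conjugate $E$ into the Lie algebra of a maximal torus of $\mathcal R$. Then average $E$ over the normalizer of this torus. Positivity of the weights on the cotangent space is a convex condition, and the weight of $\omega_Y$ is unchanged. The average is fixed by $\mathcal R$, as required.

The $E$-finite elements of $\widehat\cO$ form the coordinate ring of a normal cone with the same completion, on which $\Gamma$ acts. Let $E_\star$ be the generator of the action $\star$, and put $v=E_\star-E$. Then $\mathcal L_v\omega_Y=0$ and $[E_\star,v]=0$. Cartan's formula gives
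\[
2\,\iota_v\omega_Y=\mathcal L_{E_\star}\iota_v\omega_Y=dF,\qquad F=\omega_Y(v,E_\star).
\]
The function $F$ is regular by normality, and has character $t^2$ under $\Gamma$. Since $\Gamma$ is reductive, each finite jet of $F$ at $x$ lifts to a function on $\Sigma$ with the same character. By \eqref{key} we get $F=0$, and so $E_\star=E$.

Thus $\star$ has positive weights on $T_x^*Y$. The rest of $T_x^*\Sigma$ is spanned by the $d\mu_a$ with $a\in\fk$. If $a$ has $h$-weight $k\ge0$, then $\mu_a$ has $\star$-weight $k+2$. Since $\C[\Sigma]$ embeds in its completion at $x$, it is positively graded. Hence $\Sigma$ and $Y$ are cones.

\subsection{The global structure}

We next show that $\Sigma\cong\fm\times Y$, equivariantly for $H$ and $\star$. The differential of $\mu$ identifies $T_x\Sigma/T_xY$ with $\fk^*=\fm$.

Using \eqref{luna} and the splitting $\g=\h\oplus\h^\perp$, any vector field on $M$ can be projected to a vector field on $\Sigma$. The projections of the Hamiltonian fields of Sec.~\ref{trans} span $T_x\Sigma/T_xY$. By reductivity there is an equivariant linear map $z\mapsto v_z$, from $\fm$ to vector fields on $\Sigma$, such that $v_z(x)$ represents $z$. These fields strictly lower the degree, so
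\[
\fm\times Y\to\Sigma,\qquad (z,y)\mapsto\exp(v_z)\,y
\]
is a polynomial map. It is equivariant, and is an isomorphism on tangent spaces at the vertex. By the graded Nakayama lemma it is a closed embedding. As $\Sigma$ is integral and $\dim Y\ge\dim\Sigma-\dim\fk$, it is an isomorphism.

The properties of $Y$ found near $x$ now hold everywhere, by scaling. So $Y$ is a symplectic cone. The $\h$-component of $\mu$ restricts to a moment map $\mu_Y$ on it.

In the right hand side of \eqref{main}, the space $G\times S_\rho$ has the form $d(X,g^{-1}dg)$ and the grading \eqref{kazhdan}, and $H$ acts freely on it from the right. The moment map equation is solved by $X=e+z+\mu_Y(y)$ with $z\in\fm$. Therefore
\begin{equation}\label{bundle}
(G\times S_\rho\times Y)\hkq H=G\times_H(\fm\times Y)\cong M
\end{equation}
as varieties with an action of $G\times\C^*$.

To match the symplectic forms we use Namikawa's version of Moser's argument \cite{Namikawa}. Let $\Omega$ be the space of closed $G$-invariant $2$-forms of degree $2$ on the smooth locus of $M$. It is finite-dimensional, because invariant forms make up a finitely generated graded module over $\C[Z]$. The top power of any $\eta\in\Omega$ is a constant multiple of that of $\omega$, since the ratio is an invariant function of degree $0$. So the nondegenerate forms are a Zariski open, and hence irreducible, subset of $\Omega$.

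The automorphisms of $M$ commuting with $G\times\C^*$ form an algebraic group, because $A$ is generated by finitely many finite-dimensional isotypic components. Let $\eta,\eta'\in\Omega$ with $\eta$ nondegenerate, and let $E_M$ generate the scaling. The equation $2\iota_v\eta=\iota_{E_M}\eta'$ defines an invariant vector field $v$. It extends to $M$ by normality and satisfies $\mathcal L_v\eta=\eta'$. So every orbit of nondegenerate forms is open, and there is only one.

We can thus choose \eqref{bundle} to be symplectic. It then preserves the moment map, as $G$ is semisimple. This proves \eqref{main}.

\subsection{The puncture $\rho$}

Move $x$ within $O$ so that $h\in\ft$ is dominant. By \eqref{bundle},
\[
A[\lambda]=(V_\lambda^*\otimes\C[\fm\times Y])^H,
\]
where the degree is the $h$-weight plus the degree on the cone. So $A[\lambda]$ vanishes in degrees below $-\lambda(h)$. In degree $-\lambda(h)$ it is the space of $H$-invariants in the lowest eigenspace of $h$ on $V_\lambda^*$.

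Let $\lambda$ be a sufficiently divisible multiple of $(h,\cdot)$. This eigenspace is then a line. It is $H$-invariant, because $h=[e,f]$ is orthogonal to $\h$. Claim~\ref{c2} now gives $(h,h)\le(h,\xi^+)$.

Next let $\lambda$ be a positive integral multiple of $(\xi^+,\cdot)$ lying in the weight lattice. By \eqref{proj} and Claim~\ref{c2}, $A[\lambda]$ is nonzero in degree $-\lambda(\xi^+)$. This gives $(\xi^+,\xi^+)\le(\xi^+,h)$.

Adding the two inequalities yields $|h-\xi^+|^2\le0$. So $h=\xi^+$, which is part (a). Comparing the two descriptions of $A[\lambda]$ in degree $-\lambda(h)$ gives \eqref{datum}.

\subsection{The group $H$}

Recall that $Z$ is a conical complete intersection, that it is smooth in codimension $3$, and that $Z\setminus Z^\circ$ has codimension at least $3$. By Grothendieck's theorems on purity and factoriality of complete intersections \cite[X.3.4, XI.3.14]{SGA}, $Z^\circ$ has no nontrivial finite \'etale covers and no nontrivial line bundles. The same is true of the $G$-bundle $M^\circ$, since $G$ is simply connected.

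If $H^0$ is the identity component of $H$, then $G\times_{H^0}\Sigma\to M$ is an irreducible finite \'etale cover. So $H$ is connected. A character of $H$ defines a line bundle on $M$. This bundle is trivial on $M^\circ$, hence on $M$, hence on $O=G/H$. So the character is trivial and $H$ is semisimple. This completes part (b).

In particular $H\subset L'=[L,L]$, and \eqref{datum} gives the dimension of the $H$-invariants in every representation of $L'$. By the theorem of Larsen and Pink \cite{LP}, such data determine a connected semisimple group up to isomorphism.

For \eqref{dimH}, recall that the labels of a weighted Dynkin diagram are at most $2$. If a simple root has $\alpha(h_i)=0$, then $\alpha(\xi)\le0$, and \eqref{proj} forces $\alpha(\xi^+)=0$. So $\Delta_i^+\subset\Delta_L^+$.

Filter $\C[L'/H]$ by the height of the highest weight. The associated graded ring is finitely generated of the same dimension \cite{Popov}. So the sum of $\dim V_\lambda^L\cdot\dim(V_\lambda^L)^H$ over dominant weights of $L'$ of height at most $k$ grows like $k^{\dim L'/H}$. By \eqref{datum} the sum has $\mathrm{rank}\,L'-|I|$ free variables. By Weyl's dimension formula, the summand is a polynomial with nonnegative coefficients, of degree
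\[
|\Delta_L^+|-|\Delta_I^+|+\sum_i|\Delta_i^+\setminus\Delta_I^+| .
\]
Together with $\dim L'=\mathrm{rank}\,L'+2|\Delta_L^+|$, this gives \eqref{dimH}. Equation \eqref{dimY} follows from \eqref{bundle} and $\dim M=\dim G+\dim Z$. The theorem is proved.

\section{Consequences for the 4d limit}\label{4d}

\subsection{When the symmetry is broken}

By \eqref{bundle}, the stabilizer of every vacuum is conjugate to a subgroup of $H$. By \eqref{datum} and \eqref{dimH}, $H=G$ exactly when $I=\Pi$. Hence
\begin{equation}\label{crit}
\text{some vacuum preserves }G\iff\varpi_\alpha(\xi)<0\ \text{ for all }\alpha\in\Pi .
\end{equation}
In that case $M=Y$ is a cone. Inequalities of this kind govern the convergence of the index \cite{GR}. For $\SL_N$ the first one reads $N_f\ge2N-1$ in the notation of \cite{GMT}. The others are needed too, as the example $[k,k]$ below shows.

The image of $\mu$ contains $e$ and lies in $\Ad_GS_\rho$. So $\mu$ vanishes somewhere exactly when $\rho=0$, that is, when $\varpi_\alpha(\xi)\le0$ for all $\alpha$. This refines the statement in \cite[Sec.~4]{GMT} that a bad sphere has no vacuum with $\mu=0$. Such vacua do exist when the largest $\varpi_\alpha(\xi)$ is zero, as for two simple punctures of $\SL_3$.

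\subsection{The contraction}

The metric at area $\mathcal A$ scales as $\mathcal A^{-1}$ \cite{GMT}. The holomorphic counterpart of the limit $\mathcal A\to0$ is to multiply $\omega$ by $\epsilon^{-2}$ and zoom in on $x$.

Use the coordinates $g=\exp(\epsilon a)$ with $a\in\h^\perp$, and $X=e+\epsilon z+\mu_Y(\epsilon\star y)$ with $z\in\fm$. Expanding $(X,g^{-1}dg)$ to second order gives
\begin{equation}
\epsilon^{-2}\omega\ \longrightarrow\ d\Bigl[(z,da)-\tfrac12(e,[a,da])\Bigr]+\omega_Y .
\end{equation}
The first term is a constant symplectic form on $\h^\perp\oplus\fm$. So the limit is $Y$ times
\[
\tfrac12(\dim G+\dim S_\rho)-\dim H
\]
free hypermultiplets. The action of $H$ survives. For $b\in\h^\perp$, the generator $\epsilon b$ becomes the translation $a\mapsto a+b$. Thus $\g$ undergoes the \.In\"on\"u--Wigner contraction to $\h\ltimes(\g/\h)$, for every choice of punctures.

\subsection{The gauge group in type $A$}

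For $G=\SL_N$, the group $H$ is trivial, special linear or symplectic, and it acts only on the parts of $\rho$ of size one. This agrees with the Coulomb branch classification in \cite{BDD}. We derive it from \eqref{datum}.

Let $U_k\subset\C^N$ be the eigenspaces of $h$. The right hand side of \eqref{datum} is multiplicative over the simple factors of $L'$. For $k\ne0$ we have $U_k\cong U_{-k}$ as $H$-modules, so $\dim\mathrm{End}_H(U_k)=(\dim U_k^H)^2$. Thus $H$ acts trivially on $U_k$, and so it acts only on the $\mathfrak{sl}_2$-invariants in $U_0$.

Suppose $H$ is nontrivial, and write $U_0=\C^p\oplus U$ with $\C^p=U_0^H$. If $\dim U_0=2$ then $H=\SL_2$. Otherwise let $\varpi,\varpi'$ be the two end fundamental weights of $\SL(U_0)$.

A simple root outside $I$ has $\alpha(\xi)\ge0$, so it belongs to at most one $\Delta_i^+$. If the two end nodes lay outside $I$ and in one simple factor of some $L_i$, then \eqref{datum} would make $H$ trivial. So for the weight $k(\varpi+\varpi')$, formula \eqref{datum} gives $(\dim S^k\C^p)^2$ invariants. Hence
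\[
\dim\mathrm{End}_H(U_0)=1+p^2,\qquad \dim\mathrm{End}_H(S^2U_0)=1+p^2+(\dim S^2\C^p)^2 .
\]
These equations force $U$ and $S^2U$ to be irreducible. By Kostant's theorem the highest weight orbit in $\mathbb P(U)$ is cut out by quadrics, so it is all of $\mathbb P(U)$. A semisimple group acting transitively on $\mathbb P(U)$ is $\SL(U)$ or $\Sp(U)$. Formula \eqref{datum} gives $p$, and \eqref{dimH} decides between the two.

\subsection{Further examples}

The following cases use only \eqref{proj}, \eqref{dimH}, \eqref{dimY} and the standard tables of nilpotent orbits. Nodes are numbered as in Bourbaki.

\begin{center}
\begin{tabular}{c|c|c|c|c|c|c}
$G$&punctures&$\xi^+$&$\rho$&$I$&$H$&$\dim Y$\\ \hline
$\SL_{2k}$&$2\times[k,k]$&$0$&full&odd nodes&$\Sp_{2k}$&$8k$\\
$E_6$&$2\times D_5$&$120001$&$A_3$&$3,5$&$\Sp_4$&$8$\\
$E_8$&$2\times E_8(a_1)$&$21101222$&$E_7$&$4$&$\SL_2$&$2$\\
$E_8$&$3\times E_8(a_1)$&$20000222$&$E_6$&$4$&$G_2$&$10$\\
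$E_8$&$4\times E_8(a_1)$&$00000022$&$D_4$&$2,3,4,5$&$F_4$&$40$\\
$E_8$&$5\times E_8(a_1)$&$0$&full&all&$E_8$&$266$
\end{tabular}
\end{center}

The first row is the second family of \cite{GMT}, and $8k$ is the dimension of two flavors of $\Sp_{2k}$. Its first inequality in \eqref{crit} holds, although the symmetry is broken for $k\ge2$.

In the second row, $D_5$ has labels $(2,2,0,2,0,2)$. So $\xi=(2,2,-2,2,-2,2)$ and $\xi^+=\xi+\alpha_3^\vee+\alpha_5^\vee$. Then $H\subset L'=\SL_4$ has dimension $2+2+6=10$. The resulting pair $(A_3,\Sp_4)$ is the one found from the Hitchin system in \cite{E6}.

In the $E_8$ rows, $\xi$ has label $2-2n$ at node $4$ and label $2$ elsewhere. Formula \eqref{dimH} gives $3$, $14$, $52$ and $248$. In each case this is the dimension of the full centralizer of $\rho$, which identifies $H$.

\section{The operator product}\label{fusion}

Let $\mathcal X$ be any affine Hamiltonian $G$-variety. For example, it can be the Higgs branch of the rest of a surface of any genus, with a full puncture at the neck. Let $\mathcal X_\rho=\mu_{\mathcal X}^{-1}(-S_\rho)$ be the result of closing that puncture to $\rho$. Substituting \eqref{main} and using the free action of $G$ on $G\times S_\rho$ gives the gluing law
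\begin{equation}\label{glue}
(M\times\mathcal X)\hkq G\ \cong\ (Y\times\mathcal X_\rho)\hkq H .
\end{equation}
The data $(\rho,H,Y)$ do not depend on $\mathcal X$. So \eqref{glue} is the OPE \eqref{ope} on Higgs branches, for any number of colliding defects. In \cite{GMT} the area enters the twistor space through the Hamiltonian flow of $(\mu,\mu)$. Our isomorphism carries this flow to that of $(X,X)$, which acts only on the factor $G\times S_\rho$.

Part (a) of the theorem defines a commutative product on nilpotent orbits,
\begin{equation}
h_1\circ h_2=(h_1+h_2-h_0)^+ ,
\end{equation}
with the principal orbit as its unit. This product is associative. To see this, write $y\ge\xi$ if $y-\xi$ is a nonnegative combination of simple coroots. We use the property, going back to Langlands, that $\xi^+$ is the least dominant vector above $\xi$.

Indeed, let $y\ge\xi$ be dominant, and write $y-\xi^+=d_+-d_-$ with $d_\pm\ge0$ of disjoint supports. Then $d_-$ is supported on $I$, so $(d_-,y-\xi^+)\ge0$. Since $(d_-,d_+)\le0$, we get $d_-=0$.

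Now $h_0-h_3$ is dominant. So a dominant vector lies above $\xi+h_3-h_0$ if and only if it lies above $\xi^++h_3-h_0$. Both ways of fusing three defects therefore give $(h_1+h_2+h_3-2h_0)^+$, which is the puncture of the theorem for $n=3$.

Several parts of the physical conjecture remain open. We have constructed $Y$ as an explicit slice in $M$, but have not identified it in general with the Higgs branch of a known 4d theory. We have not shown that the beta function of $H$ vanishes, or that \eqref{main} is an isometry of hyperk\"ahler metrics. Twisted punctures are not treated.

\end{document}
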